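\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\mathscr{H}^1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\title[Loops and branching for the Wasserstein-$\Ho$ problem]
{Loops and branching for the Wasserstein-$\Ho$ problem: the tension argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
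We prove, for every exponent $p\ge1$ and every measure $\varrho_0$ with finite $p$-moment, that a minimizer of the Wasserstein-$\Ho$ problem can contain a loop only if $\varrho_0$ dominates a positive multiple of the length measure of that loop. If $\varrho_0$ has compact support and $\varrho_0(B_r(y))=o(r)$ at every point, we show that optimal networks are finite binary trees, whose edges meet at $120$ degrees and are of class $C^{1,1}$ away from the endpoints. Explicit minimizers show that loops do occur and that $o(r)$ cannot be replaced by $O(r)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$, $p\ge1$, $\Lambda>0$, and let $\varrho_0\in\mathscr P_p(\R^d)$ be a probability measure with finite $p$-moment. What is the shape of a network whose uniform measure best represents $\varrho_0$? Chambolle, Duval and Machado~\cite{CDM} gave this question the variational form
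\begin{equation}\label{P}\tag{$P_\Lambda$}
\inf_{\Sigma\text{ compact, connected}}
W_p^p\Big(\varrho_0,\frac{\Ho\mres\Sigma}{\Ho(\Sigma)}\Big)+\Lambda\Ho(\Sigma),
\end{equation}
where $W_p$ is the Wasserstein distance. Since limits of uniform measures need not be uniform, they also introduced the relaxed problem
\begin{equation}\label{Pbar}\tag{$\overline P_\Lambda$}
\inf_{\nu\in\mathscr P_p(\R^d)}W_p^p(\varrho_0,\nu)+\Lambda\mathcal L(\nu).
\end{equation}
Here $\mathcal L(\nu)=\inf\{\alpha\ge0:\alpha\nu\ge\Ho\mres\supp\nu\}$ if $\supp\nu$ is connected, and $\mathcal L(\nu)=+\infty$ otherwise. Problem~\eqref{Pbar} always has a minimizer. If $\varrho_0$ vanishes on $1$-rectifiable sets, then every minimizer $\nu$ other than a Dirac mass equals $\mathcal L(\nu)^{-1}\Ho\mres\supp\nu$, and so its support solves~\eqref{P}; see~\cite[Theorems 1.1 and 6.4]{CDM}.

Two of the questions left open in~\cite[Section 8]{CDM} are whether optimal networks contain \emph{loops}, that is, homeomorphic images of $\mathbb S^1$, and whether they are locally curves with H\"older continuous tangent. The closest earlier work is that of Machado~\cite{M}, who excluded loops when $\varrho_0$ is a finite sum of atoms, a bounded density with compact support, or a mixture of the two. In the last two cases the pair $(d,p)=(2,1)$ is not covered.

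More is known for the related average distance problem. Its minimizers have no loops~\cite{BS,PS}, and under suitable assumptions they are finite binary trees. This was proved in the plane in~\cite{BS}, for the penalized problem in~\cite{LS}, and for the constrained problem in all dimensions in~\cite{OKK,O}. The papers~\cite{OKK,M,O} all point to the topological description of Wasserstein-$\Ho$ minimizers as a direction for further work. For the average distance problem, finiteness comes from the fact that each endpoint receives a definite amount of mass. That mechanism is not available here, because a uniform measure has no atoms.

\subsection{Contributions and the tension argument}

Our first result removes all the assumptions of~\cite{M}. A \emph{continuum} is a compact connected set, and a \emph{tree} is a continuum of finite length without loops.

\begin{theorem}\label{thm.loops}
Let $d\ge2$, $p\ge1$, $\Lambda>0$ and $\varrho_0\in\mathscr P_p(\R^d)$. Let $\nu_\star$ minimize~\eqref{Pbar}. Then every loop $\Gamma\subset\supp\nu_\star$ satisfies
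\[
\varrho_0\ \ge\ \frac{\kappa}{\mathcal L(\nu_\star)}\,\Ho\mres\Gamma,
\qquad\text{where}\quad
\kappa=\begin{cases}1&\text{if }p>1,\\ 1/(9d^2)&\text{if }p=1.\end{cases}
\]
In particular, $\supp\nu_\star$ is a tree whenever $\varrho_0$ dominates no positive multiple of the length measure of a loop.
\end{theorem}

This applies to all absolutely continuous measures, all purely atomic measures, all measures vanishing on sets of finite length, and their mixtures. The second result gives the full topological description, under the hypothesis
\begin{equation}\label{H}\tag{H}
\supp\varrho_0\text{ is compact, and }\ \varrho_0(B_r(y))=o(r)\ \text{ as }r\to0\text{, for each }y\in\R^d.
\end{equation}
This is also the hypothesis used in~\cite{O} for the average distance problem. By H\"older's inequality it holds for compactly supported densities in $L^{d/(d-1)}$.

\begin{theorem}\label{thm.structure}
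Let $d\ge2$, $p\ge1$, $\Lambda>0$, and assume~\eqref{H}. Let $\Sigma$ be the support of a minimizer of~\eqref{Pbar} which is not a Dirac mass. Then:
\begin{enumerate}
\item $\Sigma$ is a tree made of finitely many arcs, so it has finitely many endpoints and branching points;
\item exactly three arcs meet at each branching point, at angles of $120$ degrees;
\item away from the endpoints of $\Sigma$ the arcs are locally $C^{1,1}$, up to and including the branching points. If $p>1$, they are $C^1$ up to the endpoints.
\end{enumerate}
\end{theorem}

In contrast with (3), average distance minimizers can have corners~\cite{S}. Proposition~\ref{prop.example} shows that loops occur for every $p\ge1$, that $\kappa=1$ is optimal for $p>1$, and that Theorem~\ref{thm.structure} fails if $o(r)$ is replaced by $O(r)$. We do not determine the best $\kappa$ for $p=1$, the regularity at the endpoints for $p=1$, or whether Theorem~\ref{thm.structure} extends to unbounded supports.

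Both proofs regard the mass transported from $x$ to $y$ as pulling on the network with the force $p|x-y|^{p-2}(x-y)$. The steps are as follows.
\begin{enumerate}
\item \textbf{Open the loops.} We delete a short part of a loop and use its mass to grow a segment in the direction of the force. This competitor comes from~\cite{CDM,M}. We estimate it directly at a Lebesgue point of the transportation plan, so no projection property, concentration step or $\Gamma$-limit is needed.
\item \textbf{Find the tension.} Bending the tree, and moving length from one place to another, shows that it is a system of chains in equilibrium. Its tension $\psi$ is a Kantorovich potential. This determines the local structure wherever $\psi>0$.
\item \textbf{Bound the tension from below.} A chain with too little tension can be improved by sorting its mass according to the force and letting it buckle.
\item \textbf{Classify the zeros of the tension.} The lower bounds imply that each zero of $\psi$ is an endpoint, near which the tree does not branch. Compactness then gives finiteness.
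\end{enumerate}
The resultant force in Step (2) is the analogue of the barycenter field of~\cite{OKK}. Step (3) is related in spirit to the default of self-consistency of principal curves~\cite{DF}.

\subsection{Structure of the paper}
Section~\ref{sec.prelim} collects the tools. Section~\ref{sec.loops} proves Theorem~\ref{thm.loops} and gives the examples. Section~\ref{sec.tree} proves Theorem~\ref{thm.structure}, except for the two buckling constructions, which are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec.prelim}

From now on $\nu_\star$ is a minimizer of~\eqref{Pbar} which is not a Dirac mass, $\Sigma=\supp\nu_\star$, and $\alpha=\mathcal L(\nu_\star)\in(0,\infty)$. Thus $\Sigma$ is a continuum of finite length. Balls $B_r$ are open, and $c,C$ are positive constants which may change from line to line.

\subsection{Continua and loops}
We use the following classical facts~\cite{AFP,AT}. A continuum $\Sigma$ of finite length is a Lipschitz image of an interval. It is therefore arcwise connected and locally arcwise connected, and $\Ho(\Sigma\cap B_r(y))=2r+o(r)$ for $\Ho$-a.e.\ $y\in\Sigma$. Length is lower semicontinuous for the Hausdorff convergence of continua (Go\l\k{a}b's theorem). Finally, for concentric balls,
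\begin{equation}\label{coarea}
\int_{r_1}^{r_2}\#(\Sigma\cap\partial B_r)\dd r\le\Ho(\Sigma\cap B_{r_2}\setminus B_{r_1}).
\end{equation}
The next lemma is essentially~\cite[Lemma 2.5]{M}.

\begin{lemma}\label{lem.open}
Let $\Gamma\subset\Sigma$ be a loop. For $\Ho$-a.e.\ $y_0\in\Gamma$ there is a sequence of radii $r\to0$ along which $\Sigma\setminus B_r(y_0)$ is a continuum, $\Sigma\cap\partial B_r(y_0)$ consists of two points $b_\pm$, and
\[
b_++b_--2y_0=o(r),\qquad \Ho(\Gamma\cap B_r(y_0))=2r+o(r),\qquad \int_{\Gamma\cap B_r(y_0)}(y-y_0)\dd\Ho=o(r^2).
\]
\end{lemma}
\begin{proof}
Take $y_0$ where $\Sigma$ has density one and the arclength parametrization of $\Gamma$ has a unit derivative $\tau$. Following $\Gamma$ from $y_0$ in the two directions, we first meet $\partial B_r(y_0)$ at points $b_\pm=y_0\pm r\tau+o(r)$, after a length $r+o(r)$. By~\eqref{coarea} there are arbitrarily small $r$ for which $\Sigma$ has no other point on this sphere. The rest of $\Gamma$ then lies outside the ball, which gives the estimates, and it joins $b_+$ to $b_-$. Every point of $\Sigma\setminus B_r(y_0)$ is joined within this set to $b_+$ or $b_-$, so the set is connected.
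\end{proof}

\subsection{Forces and competitors}
Let $\gamma$ be $\alpha$ times an optimal plan between $\varrho_0$ and $\nu_\star$. Its marginals are $\alpha\varrho_0$ and $\alpha\nu_\star\ge\Ho\mres\Sigma$. We call a pair $(x,y)$ distributed according to $\gamma$ a \emph{particle}, located at $y$. For $A\subset\R^d$ we write $\gamma_A=\gamma\mres(\R^d\times A)$. Set
\[
R=|x-y|,\qquad F=pR^{p-2}(x-y),\qquad \omega_\delta=\delta(R+\delta)^{p-2},
\]
with $F=0$ if $x=y$. The functions $\omega_\delta$ are $\gamma$-integrable and nondecreasing in $\delta$, and $\omega_{2\delta}\le C\omega_\delta$. They tend to $0$ as $\delta\to0$, unless $p=1$ and $x=y$. The remainder
\[
E(v)=|x-y-v|^p-|x-y|^p+F\cdot v
\]
satisfies
\begin{equation}\label{taylor}
0\le E(v)\le C|v|^2(R+|v|)^{p-2}=C|v|\,\omega_{|v|}.
\end{equation}
Indeed, this is Taylor's formula if $|v|\le R/2$, and otherwise each term of $E(v)$ is $O(|v|^p)$.

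\begin{lemma}\label{lem.compare}
Send each particle to a new position $y'$, possibly splitting its mass. Suppose that the distribution $\nu'$ of $y'$ is concentrated on a continuum $\Sigma'$ and that $\nu'\ge\Ho\mres\Sigma'$. Then $\int|x-y|^p\le\int|x-y'|^p$, that is,
\begin{equation}\label{compare}
\int F\cdot(y'-y)\le\int E(y'-y).
\end{equation}
\end{lemma}
\begin{proof}
We have $\supp\nu'=\Sigma'$ and $\mathcal L(\nu'/\alpha)\le\alpha$. Minimality gives $W_p(\varrho_0,\nu_\star)\le W_p(\varrho_0,\nu'/\alpha)$.
\end{proof}

As in~\eqref{compare}, an integral over particles with no measure indicated refers to the joint distribution of the old and new variables.

\subsection{Sorting}
A bar over a function denotes its average.

\begin{lemma}\label{lem.sort}
Let $\mu$ be a finite measure and $u\in L^1(\mu)$. Let $\lambda$ be a measure of the same positive mass on a bounded interval $J$, whose variable we call $t'$, and let $k:J\to\R$ be bounded and Borel. There is a coupling of $\mu$ and $\lambda$ such that
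\begin{equation}\label{sort}
\int u\,k(t')=\bar k\int u\dd\mu+\frac14\int|u-\bar u|\dd\mu\ \fint|k-\bar k|\dd\lambda .
\end{equation}
Suppose that $\lambda$ is bounded by Lebesgue measure and has mass at least $|J|/2$. Then for one of the two \emph{tents} $k=\pm\dist(\cdot,\partial J)$ this coupling satisfies
\begin{equation}\label{tent}
\int u\,k(t')\ge c|J|\int|u|\dd\mu,
\end{equation}
with $c$ universal. If $\lambda$ is Lebesgue measure and $k$ is a tent, the conditional mean of $t'$ given the first variable is the midpoint of $J$.
\end{lemma}
\begin{proof}
Let $\zeta=\sign(u-\bar u)$ and $\phi=\sign(k-\bar k)$. Multiply the independent coupling by the nonnegative density $1+\frac14(\zeta-\bar\zeta)(\phi-\bar\phi)$. This preserves the marginals and gives~\eqref{sort}. A tent is within $|J|/16$ of any given constant on a set of length at most $|J|/4$. Hence $|\bar k|$ and $\fint|k-\bar k|\dd\lambda$ are at least $|J|/32$, and~\eqref{tent} follows if $k$ has the sign of $\bar u$. The last assertion holds because $\phi$ is symmetric about the midpoint.
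\end{proof}

\section{Absence of loops}\label{sec.loops}

\subsection{Loops are formed by mass at rest}

\begin{proof}[Proof of Theorem~\ref{thm.loops}]
Let $(\gamma_y)$ be the disintegration of $\gamma$ into probability measures with respect to its second marginal. Let $\theta\ge1$ be the density of the absolutely continuous part of $\alpha\nu_\star$ with respect to $\Ho\mres\Gamma$. For $u\in L^1(\gamma)$ put $[u](y)=\theta(y)\int u\dd\gamma_y$. Write $\pi_1(x,y)=y$. By the Besicovitch differentiation theorem, for $\Ho$-a.e.\ $y_0\in\Gamma$,
\begin{equation}\label{lebesgue}
\big|(\pi_1)_\sharp(u\gamma)-[u](y_0)\,\Ho\mres\Gamma\big|(B_r(y_0))=o(r).
\end{equation}
Fix $y_0$ as in Lemma~\ref{lem.open} such that~\eqref{lebesgue} holds for the countably many functions
\[
F,\quad \one_{\{x=y\}},\quad \omega_{1/j}\one_{\{x\ne y\}},\quad \one_{\{F\cdot n>0\}},\quad (F\cdot n)_+
\qquad(j\ge1,\ n\in\{\pm e_1,\dots,\pm e_d\}).
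\]
Almost every $y_0\in\Gamma$ qualifies. All brackets below are evaluated at $y_0$. Put $B=B_r(y_0)$, with $r$ from Lemma~\ref{lem.open}.

Fix $n$, and let $m=\gamma_B(\{F\cdot n>0\})=O(r)$. For $b\in\{b_+,b_-\}$ define a competitor as follows. Each particle in $B$ with $F\cdot n>0$ is spread uniformly on the segment $[b,b+mn]$. The other particles in $B$ are sent to $b$, and those outside $B$ do not move. Lemma~\ref{lem.compare} applies with $\Sigma'=(\Sigma\setminus B)\cup[b,b+mn]$.

Average~\eqref{compare} over the two choices of $b$. By~\eqref{lebesgue} and Lemma~\ref{lem.open}, the left-hand side becomes
\[
\int F\cdot\Big(\frac{b_++b_-}2-y\Big)\dd\gamma_B+\frac m2\int(F\cdot n)_+\dd\gamma_B
=2r^2\,[\one_{\{F\cdot n>0\}}]\,[(F\cdot n)_+]+o(r^2).
\]
All displacements are $O(r)$. By~\eqref{taylor}, for every $j$ the particles with $x\ne y$ contribute at most $Cr^2([\omega_{1/j}\one_{\{x\ne y\}}]+o(1))$ to the right-hand side. The bracket tends to $0$ as $j\to\infty$ by dominated convergence, so this contribution is $o(r^2)$. The particles with $x=y$ contribute at most $(2r)^{p+1}(\lambda+o(1))$, where $\lambda=[\one_{\{x=y\}}]$. Therefore
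\begin{equation}\label{keyloop}
[\one_{\{F\cdot n>0\}}]\,[(F\cdot n)_+]\le\begin{cases}0&\text{if }p>1,\\2\lambda&\text{if }p=1.\end{cases}
\end{equation}

If $p>1$, then~\eqref{keyloop} for all $n$ gives $F=0$ $\gamma_{y_0}$-a.e., so $\lambda=\theta\ge1$. If $p=1$, then $[|F|]=\theta-\lambda\ge1-\lambda$, and some $n$ satisfies
\[
[\one_{\{F\cdot n>0\}}]\ge[(F\cdot n)_+]\ge\frac{(1-\lambda)_+}{2d}.
\]
Hence $(1-\lambda)_+^2\le8d^2\lambda$, which forces $\lambda\ge1/(9d^2)$.

In both cases the second marginal of $\one_{\{x=y\}}\gamma$ dominates $\kappa\Ho\mres\Gamma$. It equals the first marginal, which is at most $\alpha\varrho_0$.
\end{proof}

\subsection{Sharpness}
Up to a translation, every continuum of finite length is part of an optimal network.

\begin{proposition}\label{prop.example}
Let $p\ge1$, and let $S\subset\{x_1\le-1\}$ be a continuum of finite length containing $-e_1$. Set $\Sigma=S\cup[-e_1,e_1]$, $\alpha=\Ho(\Sigma)$, and
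\[
\varrho_0=\alpha^{-1}\big(\Ho\mres S+2\,\Ho\mres\{te_1:\tfrac12\le|t|\le1\}\big).
\]
There is $\Lambda>0$ for which $\nu_\star=\alpha^{-1}\Ho\mres\Sigma$ minimizes~\eqref{Pbar} and $\Sigma$ minimizes~\eqref{P}.
\end{proposition}
\begin{proof}
For $0<|t|<1$ let $X(t)=\frac12(1+|t|)\sign t$ and $\phi(t)=p|X(t)-t|^{p-1}\sign t$. Moving $X(t)e_1$ to $te_1$ shows that $W_p^p(\varrho_0,\nu_\star)\le\alpha^{-1}\int_{-1}^1|X-t|^p\dd t$.

Let $\nu$ be a probability measure with $\ell=\mathcal L(\nu)<\infty$. Project $\varrho_0$ and $\nu$ on the first axis, and let $Q_0,Q$ be the quantile functions of the projections. If $\ell>0$, the projection of $\nu$ is supported on an interval, where it dominates $\ell^{-1}$ times Lebesgue measure. So $Q$ is $\ell$-Lipschitz, and this also holds if $\ell=0$. We have $Q_0(1-\frac{1-t}\alpha)=X(t)$, and we put $q(t)=Q(1-\frac{1-t}\alpha)$. By convexity,
\begin{align*}
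W_p^p(\varrho_0,\nu)\ge\frac1\alpha\int_{-1}^1|X-q|^p\dd t
&\ge\frac1\alpha\int_{-1}^1|X-t|^p\dd t-\frac1\alpha\int_0^1\phi(t)\big(q(t)-q(-t)-2t\big)\dd t\\
&\ge W_p^p(\varrho_0,\nu_\star)-\Lambda(\ell-\alpha),
\end{align*}
where $\Lambda=2\alpha^{-2}\int_0^1t\phi(t)\dd t$.
\end{proof}

If $S$ is a circle, then $\Sigma$ has a loop on which $\varrho_0=\alpha^{-1}\Ho$. If $S$ is a star made of finitely many segments, we obtain branching points of any order and with any angles. In these examples $\varrho_0(B_r(y))\le Cr$ for all $y$ and $r$.

\begin{remark}
The condition of Theorem~\ref{thm.loops} does not by itself produce loops. Let $p>1$ and let $\varrho_0$ be uniform on a unit circle, the case suggested in~\cite[Remark 3.2]{M}. A minimizer with a loop would contain that circle, so its energy would be at least $2\pi\Lambda$. The concentric circle of radius $1-t$ has energy $t^p+2\pi\Lambda(1-t)$, which is smaller for small $t$. Hence all minimizers are trees, for every $\Lambda$.
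\end{remark}

\section{Finiteness and regularity of optimal trees}\label{sec.tree}

In this section and in the appendix we assume~\eqref{H}. Then $\varrho_0$ vanishes on sets of finite length~\cite[Theorem 2.56]{AFP}. Consequently $x\ne y$ for $\gamma$-a.e.\ particle, and $\Sigma$ is a tree by Theorem~\ref{thm.loops}. By the result of~\cite{CDM} recalled in the introduction, the second marginal of $\gamma$ is exactly $\Ho\mres\Sigma$. Set
\[
L=p\diam(\Sigma\cup\supp\varrho_0)^{p-1},\qquad \Phi(A)=\int F\dd\gamma_A,
\]
so that $|F|\le L$ and $|\Phi(A)|\le L\Ho(A)$ for Borel sets $A\subset\Sigma$.

We recall some properties of trees~\cite[Chapter X]{N}. Two points $y,z\in\Sigma$ are joined by a unique arc $\Sigma[y,z]$, whose diameter, and hence length, tends to $0$ as $y\to z$. A \emph{branch at $z$} is a component $U$ of $\Sigma\setminus\{z\}$. It is open in $\Sigma$ and $\overline U=U\cup\{z\}$. The point $z$ is an \emph{endpoint} if it has one branch and a \emph{branching point} if it has at least three. There are at most countably many branching points.

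\subsection{The tension}

Let $\xi:[0,s_0]\to\Sigma$ be an arc parametrized by arclength. For $0\le s<s_0$ let $U_s$ be the branch at $\xi(s)$ containing $\xi(s_0)$. For $s>0$ we call
\[
K_s=\overline{U_0}\setminus U_s
\]
a \emph{piece}, and we set $h(s)=\Ho(K_s)$. The piece is a continuum. It consists of $\xi([0,s])$ and of the \emph{side branches}, namely the branches at points $\xi(\sigma)$, $0<\sigma\le s$, which do not meet the arc. Thus $|\xi(s)-\xi(0)|\le s\le h(s)$, and $h(s)\to0$ as $s\to0$.

\begin{proposition}\label{prop.tension}
We have $\Phi(\Sigma)=0$, and there is an $L$-Lipschitz function $\psi:\Sigma\to[0,\infty)$ such that:
\begin{enumerate}
\item[(i)] $\psi(z)-\psi(y)\le|x-z|^p-|x-y|^p$ for all $(x,y)\in\supp\gamma$ and $z\in\Sigma$;
\item[(ii)] along any arc, $\Phi(U_s)=\psi(\xi(s))\,\xi'(s)$ for a.e.\ $s$;
\item[(iii)] $|\Phi(U)|\le\psi(z)$ for every union $U$ of branches at $z$, with equality if $U$ is a single branch.
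\end{enumerate}
\end{proposition}
\begin{proof}
By~\eqref{taylor} and dominated convergence, displacements of size $O(\varepsilon)$ give $\int E=o(\varepsilon)$. Translating $\Sigma$ in~\eqref{compare} therefore yields $\Phi(\Sigma)=0$.

\emph{Deformations.} Fix $o\in\Sigma$ and a dense sequence $(z_i)$ in $\Sigma$. By Go\l\k{a}b's theorem, the finite trees $\bigcup_{i\le k}\Sigma[o,z_i]$ exhaust $\Sigma$ up to a null set. So a.e.\ $z$ has exactly two branches and a unit tangent $\tau(z)$ pointing away from $o$. Let $G(z)$ be the value of $\Phi$ on the branch at $z$ not containing $o$. For a bounded Borel field $w:\Sigma\to\R^d$ define the continuous map
\[
f_w(y)=o+\int_{\Sigma[o,y]}w\dd\Ho .
\]
Then $f_\tau$ is the identity, and Fubini's theorem gives
\begin{equation}\label{fubini}
\int F\cdot(f_w(y)-o)\dd\gamma=\int_\Sigma G\cdot w\dd\Ho .
\end{equation}
Moreover, for every subcontinuum $\Sigma_0\subset\Sigma$,
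\begin{equation}\label{area}
\Ho\mres f_w(\Sigma_0)\le(f_w)_\sharp(|w|\Ho\mres\Sigma_0).
\end{equation}
For finite trees this follows from the area formula. In general we exhaust $\Sigma_0$ by finite trees as above. Their images exhaust $f_w(\Sigma_0)$ up to a null set, again by Go\l\k{a}b's theorem.

\emph{Bending.} If $|w_1|\le1$ and $w=\tau+\varepsilon(w_1-\tau)$, then $|w|\le1$, and $y'=f_w(y)$ is admissible in Lemma~\ref{lem.compare}. Letting $\varepsilon\to0$ gives $\int G\cdot(w_1-\tau)\dd\Ho\le0$. Hence $G=|G|\tau$ a.e.

\emph{Moving length.} Let $U$ be a union of branches at $z$ and $n$ a unit vector. Let $A$ be a Borel set of particles, of mass $m>0$. The second marginal of $\one_A\gamma$ is $q\Ho\mres\Sigma$ with $0\le q\le1$. Put $f=f_{(1-\varepsilon q)\tau}$. Send $(1-\varepsilon\one_A)\gamma$ to
\[
y'=f(y)+\varepsilon m\,\one_U(y)\,n,
\]
and spread $\varepsilon\one_A\gamma$ uniformly on $[f(z),f(z)+\varepsilon mn]$. This segment joins the images of the continua $\Sigma\setminus U$ and $U\cup\{z\}$, so the competitor is admissible by~\eqref{area}. Divide the change of cost by $\varepsilon$ and use~\eqref{fubini}. In the limit $\varepsilon\to0$,
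\[
m\,n\cdot\Phi(U)\le\int_A\big(|G(y)|+|x-z|^p-|x-y|^p\big)\dd\gamma .
\]
Let $\psi(z)$ be the $\gamma$-essential infimum of the last integrand. Then $\psi$ is $L$-Lipschitz and $\psi(z)\ge|\Phi(U)|$, since $A$ and $n$ are arbitrary. In particular $\psi\ge|G|$ a.e.

Using a countable dense set of points $z$, we see that for a.e.\ particle
\[
\psi(z)\le|G(y)|+|x-z|^p-|x-y|^p\qquad\text{for all }z\in\Sigma .
\]
The choice $z=y$ gives $\psi=|G|$ a.e., and (i) follows by continuity. Since $G=\psi\tau$ and $\Phi(\Sigma)=0$, we obtain (ii) for either orientation of the arc. Finally, if $U$ is a branch at $z$, take an arc from $z$ into $U$. Then $\Phi(U_s)\to\Phi(U)$ as $s\to0$, and (ii) gives the equality in (iii).
\end{proof}

By (iii), the tension controls the length of branches:
\begin{equation}\label{branchlength}
\Ho(U)\ge\psi(z)/L\qquad\text{for every branch $U$ at $z$.}
\end{equation}

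\begin{proposition}\label{prop.positive}
If $\psi(z)>0$, then a neighborhood of $z$ in $\Sigma$ is either a $C^{1,1}$ arc through $z$, or the union of three $C^{1,1}$ arcs leaving $z$ at angles of $120$ degrees.
\end{proposition}
\begin{proof}
For each branch $U$ at $z$, the vector $\tau_U=\Phi(U)/\psi(z)$ has norm one. For distinct branches (iii) gives $|\tau_U+\tau_{U'}|\le1$, that is, $\tau_U\cdot\tau_{U'}\le-\frac12$. The sum of $k$ such vectors has squared norm at most $k-k(k-1)/2$, so there are at most three branches. As $\sum_U\tau_U=0$, we have either two opposite vectors or three at $120$ degrees.

Take an arc from $z$ into $U$. Since $h(s)\to0$ and $\psi(\xi(s))\to\psi(z)$, inequality~\eqref{branchlength} excludes side branches for small $s$. There $\xi'(s)=\Phi(U_s)/\psi(\xi(s))$ is Lipschitz, with limit $\tau_U$ at $s=0$. The union of these two or three short arcs is a neighborhood of $z$.
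\end{proof}

\subsection{Lower bounds on the tension}\label{sec.pieces}

Fix a piece $K=K_s$, and translate so that $\xi(0)=0$. Write
\[
h=h(s),\qquad b=\xi(s)=|b|e,\qquad \Delta=h-|b|,\qquad T=\max_K\psi,\qquad D=\int\omega_h\dd\gamma_K .
\]
We give each particle of $K$ a \emph{label} $t\in[0,h]$. If $y=\xi(\sigma)$, then $t=h(\sigma)$. If $y$ lies on a side branch at $\xi(\sigma)$, then $t$ is chosen uniformly in the jump $[h(\sigma^-),h(\sigma)]$. The labels are distributed according to Lebesgue measure, and we still write $\gamma_K$ for the measure on labelled particles. Define
\[
Y(t)=\xi(\sigma)\ \text{ for }t\in[h(\sigma^-),h(\sigma)],\qquad
V(t_0)=\Phi(U_s)+\int_{\{t>t_0\}}F\dd\gamma_K .
\]
The curve $Y$ is $1$-Lipschitz, and $|y-Y(t)|$ is at most the total length $h-s$ of the side branches. The function $V$ is continuous, affine on each jump, and $V(h(\sigma))=\Phi(U_\sigma)$. Hence $|V|\le T$ and $|\Phi(K)|\le2T$, and $V=\psi(Y)Y'$ a.e.\ outside the jumps.

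For a Lipschitz curve $P:[0,h]\to\R^d$ with $P(0)=0$ we have
\begin{equation}\label{parts}
\int F\cdot y\dd\gamma_K+\Phi(U_s)\cdot b=\int_K\psi\dd\Ho,\qquad
\int F\cdot P(t)\dd\gamma_K+\Phi(U_s)\cdot P(h)=\int_0^hV\cdot P'\dd t .
\end{equation}
The first identity is~\eqref{fubini} with $o=0$ and $w=\tau\one_K$, and the second is Fubini's theorem. Put $\mathcal J(P)=\int_K\psi\dd\Ho-\int_0^hV\cdot P'\dd t$. Treating separately the jumps, where $Y'=0$, we find
\begin{equation}\label{Jbound}
\mathcal J(P)\le2T\int_0^h(1-Y'\cdot P')\dd t\qquad\text{if }|P'|\le1 .
\end{equation}

Now let $f:[0,h]\to\R^d$ be $1$-Lipschitz with $f(0)=0$. Give the particles of $K$ new labels $t'$, again distributed according to Lebesgue measure. Send them to $f(t')$, translate $U_s$ by $f(h)-b$, and leave the rest of $\Sigma$ fixed. This competitor is admissible. By~\eqref{compare} and~\eqref{parts}, for every Lipschitz curve $P$ with the same endpoints as $f$,
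\begin{equation}\label{master}
\int F\cdot\big(f(t')-P(t)\big)\le\mathcal J(P)+\int E\big(f(t')-y\big)+\int E\big(f(h)-b\big)\dd\gamma_{U_s}.
\end{equation}
The next three lemmas are consequences of~\eqref{master}. In the first two, $C$ depends only on $d$ and $p$.

\begin{lemma}\label{lem.onecell}
Every piece satisfies
$\displaystyle\int|F\cdot e|\dd\gamma_K+\frac\Delta h\int|F|\dd\gamma_K\le C(T+D)$.
\end{lemma}
\begin{proof}
Take $P(t)=tb/h$. If $f(h)=b$, then~\eqref{taylor} and~\eqref{parts}--\eqref{master} give
\[
\int F\cdot f(t')\le Ch(T+D).
\]
First choose $f=ke$ with $k(t)=\min(t,h+|b|-t)$, and apply~\eqref{sort} to $u=F\cdot e$. Since $\fint|k-\bar k|\ge h/16$ and $|\int u\dd\gamma_K|\le2T$, we obtain the first bound. Next, for any unit vector $n$, choose $f=P+(\Delta/h)kn$, where $k$ is the tent on $[0,h]$ associated with $u=F\cdot n$. Then $\int F\cdot P(t')=\Phi(K)\cdot b/2$, and~\eqref{tent} gives the second bound.
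\end{proof}

Lemma~\ref{lem.onecell} says little about the normal forces on an almost straight piece. The following two lemmas, proved in Appendix~\ref{app}, deal with this case.

\begin{lemma}\label{lem.plarge}
If $p\ge2$, every piece satisfies
$\displaystyle\int_{\{h/4\le t\le3h/4\}}|F|\dd\gamma_K\le C(T+D)$.
\end{lemma}

\begin{lemma}\label{lem.psmall}
Let $1\le p<2$ and $z\in\Sigma$. There is no sequence of pieces such that $h\to0$, $\sup_{y\in K}|y-z|=O(h)$, and
\[
T=O(h^p)\ \text{ if }p>1,\qquad T=o(h)\ \text{ if }p=1 .
\]
\end{lemma}

To apply the last lemma when $p=1$ we need pieces of the right size. They come from an upper density bound, which we prove by the method used for Ahlfors regularity in~\cite{PS,CDM}.

\begin{lemma}\label{lem.ahlfors}
Let $p=1$ and $z\in\Sigma$. There is $c>0$ such that, for all small $r$, the ball $B_r(z)$ contains a piece of length at least $cr$.
\end{lemma}
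\begin{proof}
Let $z=0$, $m=m(r)=\Ho(\Sigma\cap B_r)\ge r$ and $N=N(r)=\#(\Sigma\cap\partial B_r)\ge1$. We claim that $m\le CrN^{1-1/d}$ for small $r$. We may assume $N<\infty$. Using a grid of mesh $rN^{-1/d}$, join $0$ and $\Sigma\cap\partial B_r$ by a continuum $S\subset\overline B_r$ of length at most $CrN^{1-1/d}$. The claim holds if $\Ho(S)>m/2$.

Otherwise choose $n\in\{\pm e_i\}$ with $\int(F\cdot n)_+\dd\gamma_{B_r}\ge m/(2d)$. Take half of each particle in $B_r$ with $F\cdot n>0$; this is a mass $m_1\in[m/(4d),m/2]$. Spread it uniformly on $[0,m_1n]$, and spread the remaining mass of $B_r$ uniformly on $S$. Then~\eqref{compare} gives
\[
\frac{m^2}{32d^2}-2rm\le Cm\int\omega_m\dd\gamma_{B_r}=o(m^2),
\]
because $\gamma_{B_r}(\{R\le Mm\})=o(m)$ for every $M$, by~\eqref{H}. So $m\le Cr$, and the claim is proved.

By~\eqref{coarea}, $m'\ge N\ge c(m/r)^{d/(d-1)}$ a.e. Integrating the derivative of $-m^{-1/(d-1)}$ over $[r,2r]$ gives $m(r)\le Cr$. Hence $N(\rho)\le C$ for some $\rho\in[r/2,r]$. Take an arc from $0$ to $\partial B_\rho$ inside $\overline B_\rho$. Its side branches are disjoint, so at most $N(\rho)$ of them meet $\partial B_\rho$. A subarc of length $\rho/(2N(\rho)+2)$ carries none of these, and it defines the required piece.
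\end{proof}

\subsection{Zeros of the tension and conclusion}

\begin{proposition}\label{prop.zero}
If $\psi(z)=0$, then a neighborhood of $z$ in $\Sigma$ is an arc ending at $z$. If $p>1$, this arc is $C^1$ up to $z$.
\end{proposition}
\begin{proof}
Assume $z=0$. Take a branch $U$ at $0$ and an arc $\xi$ from $0$ into $U$. Since $\Phi(U)=0$, we may set
\[
g(s)=\frac{\Phi(U_s)}{h(s)}=-\fint F\dd\gamma_{K_s},\qquad\text{and then}\quad\psi(\xi(s))=|g(s)|\,h(s).
\]
Let $a=\liminf_{s\to0}|g(s)|$, and choose $\sigma_k\to0$ with $g(\sigma_k)\to g_*$ and $|g_*|=a$. Average Proposition~\ref{prop.tension}(i) over the particles of $K_\sigma$. For $r\ge h(\sigma)$ this gives
\[
\psi(y)\le g(\sigma)\cdot y+2Lh(\sigma)+Cr\fint\omega_r\dd\gamma_{K_\sigma}\qquad\text{for all }y\in\Sigma\cap\overline B_r .
\]
If $p>1$, letting $\sigma=\sigma_k\to0$ yields
\begin{equation}\label{upperp}
\psi(y)\le g_*\cdot y+C|y|^{\min(p,2)}\qquad\text{on }\Sigma .
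\end{equation}
If $p=1$, take $r=Mh(\sigma_k)$. For fixed $M$ the average of $\omega_r$ tends to $0$ by~\eqref{H}. Letting $M\to\infty$ slowly with $k$, we find radii $r_k\to0$ such that
\begin{equation}\label{upper}
\psi(y)\le g_*\cdot y+o(r_k)\qquad\text{uniformly on }\Sigma\cap\overline B_{r_k}.
\end{equation}
For $p>1$, \eqref{upper} holds along every sequence $r_k\to0$.

\smallskip
\emph{Step 1: $a>0$.} Suppose $g_*=0$. If $p=1$, then~\eqref{upper} and Lemma~\ref{lem.ahlfors} contradict Lemma~\ref{lem.psmall}. If $1<p<2$, then by~\eqref{upperp} the pieces $K_s$ contradict the same lemma.

Let $p\ge2$, and consider $K_s$ as $s\to0$. If $(0,0)\in\supp\gamma$, then $\psi(y)\le|y|^p$ by (i), so $T\le h^p\le D$. Otherwise $R$ is bounded below on $K_s$, and~\eqref{upperp} gives $T\le Ch^2\le CD$. Let $\Theta(t)$ be the integral of $|F|$ over the particles with label at most $t$; it does not depend on the choice of $s$ with $h(s)\ge t$. By~\eqref{H}, $\gamma_{K_s}(\{R\le Mh\})=o(h)$ for every $M$. It follows that
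\begin{equation}\label{Theta}
\Theta(h)/h^p\to\infty\qquad\text{and}\qquad T+D=o(\Theta(h)).
\end{equation}
Lemma~\ref{lem.onecell} now gives $\Delta=o(h)$, so $h(s)=s+o(s)$. Given $\varepsilon>0$, Lemma~\ref{lem.plarge} with $s=3t/2$ then gives
\[
\Theta(t)-\Theta(t/2)\le\varepsilon\,\Theta(2t)\qquad\text{for all small }t .
\]
Sum this over $t,t/2,t/4,\dots$. The function $\Theta^*(t)=\sup_{t_1\le t}\Theta(t_1)/t_1\le L$ is seen to satisfy $\Theta^*(t)\le4\varepsilon\Theta^*(2t)$. With $4\varepsilon=2^{-p}$ we get $\Theta(t)=O(t^{p+1})$, which contradicts~\eqref{Theta}.

\smallskip
\emph{Step 2: the branch is almost straight.} Write $g_*=ae_*$. Uniformly for $0<s\le r_k$, inequality~\eqref{upper} gives
\[
(a-o(1))\,h(s)\le\psi(\xi(s))\le a\,e_*\cdot\xi(s)+o(r_k).
\]
As $|\xi(s)|\le s\le h(s)$, we deduce that, uniformly in the same range,
\begin{equation}\label{straight}
h(s)=s+o(r_k),\qquad\xi(s)=se_*+o(r_k),\qquad\psi(\xi(s))=as+o(r_k).
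\end{equation}

\smallskip
\emph{Step 3: there is only one branch.} Suppose there is a second one, and mark its data with a tilde. Exchanging the two if necessary, assume $\tilde a\ge a$. The argument of Step 2 then shows that $\tilde h$ and $\tilde\xi$ also satisfy~\eqref{straight}, with the same $a$, $e_*$ and $r_k$. So we can choose $s\in[r_k/2,r_k]$ at which (ii) holds for $\tilde\xi$ and $\tilde\xi'(s)\cdot e_*\ge\frac12$. Let
\[
\eta=|\xi(s)-\tilde\xi(s)|/\tilde h(s)=o(1).
\]
Spread a fraction $\eta$ of each particle of $\tilde K_s$ uniformly on $[\xi(s),\tilde\xi(s)]$. Send the rest to $(1-\eta)(y-\tilde\xi(s))$. The segment keeps $\tilde U_s$ attached, and the contracted copy of $\tilde K_s$ contains $0$, so this competitor is admissible. The left-hand side of~\eqref{compare} is
\[
-\Phi(\tilde K_s)\cdot\tilde\xi(s)+o(s^2)=\psi(\tilde\xi(s))\,\tilde\xi'(s)\cdot\tilde\xi(s)+o(s^2)\ge\tfrac12as^2+o(s^2).
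\]
The right-hand side is at most $Cs\int\omega_s\dd\gamma_{\tilde K_s}=o(s^2)$, where we use~\eqref{H} if $p=1$. This is a contradiction.

\smallskip
\emph{Step 4: $h(s)=s+o(s)$ as $s\to0$.} For $p>1$ this follows from~\eqref{straight}, since the sequence $(r_k)$ is arbitrary. For $p=1$ we have $\psi(\xi(s))\le s$, so it suffices to prove $a=1$.

Let $s=r_k$, $K=K_s$, $b=\xi(s)$, $\bar F=\fint F\dd\gamma_K$ and $n_0=\bar F/|\bar F|$. By~\eqref{parts} and~\eqref{straight},
\[
|\bar F|=a+o(1),\qquad\int F\cdot(y-b)\dd\gamma_K=\int_K\psi\dd\Ho=\tfrac12as^2+o(s^2).
\]
By Step 3, $K$ is attached to the rest of $\Sigma$ only at $b$. We may therefore replace it by a segment $[b,b+hn]$, with $n$ any unit vector. Distribute the particles by~\eqref{sort}, with $u=F\cdot n$ and the function $t'\mapsto t'$. The right-hand side of~\eqref{compare} is again $o(s^2)$, and we obtain, uniformly in $n$,
\[
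\frac1{16}\fint|(F-\bar F)\cdot n|\dd\gamma_K\le\frac a2(1-n\cdot n_0)+o(1).
\]
Use this for $n=n_0$ and for $n=n_0\cos\phi+n_1\sin\phi$, where $n_1\perp n_0$ is a unit vector. It follows that $\limsup_k\fint|F-\bar F|\dd\gamma_K\le C\phi$ for every small $\phi>0$. Since $|F|=1$, we conclude that $a=1$.

\smallskip
\emph{Step 5: conclusion.} A side branch at $\xi(s)$ has length at most $h(s)-s=o(s)$. By~\eqref{branchlength} its length is at least $as/(2L)$ for small $s$. So there are no side branches near $0$, and $\Sigma$ is locally an arc ending at $0$.

If $p>1$, then~\eqref{straight} shows that $|g(s)|\to a$. Every cluster value of $g$ at $0$ can therefore serve as $g_*$, and so it equals $a\lim_{s\to0}\xi(s)/s$. Hence $g$ has a limit, and so does $\xi'=g/|g|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.structure}]
By Propositions~\ref{prop.positive} and~\ref{prop.zero}, every point of $\Sigma$ has a neighborhood made of one, two or three arcs issuing from it, and the endpoints are exactly the zeros of $\psi$. Finitely many such neighborhoods cover $\Sigma$, which proves (1). The same propositions give (2) and (3).
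\end{proof}

\appendix
\section{Technical proofs of the tension argument}\label{app}

We keep the notation of Section~\ref{sec.pieces}. Both proofs straighten the piece and spend the length saved on small tents. We will use that $|v-w|^2\le2(1-v\cdot w)$ when $|v|,|w|\le1$.

\begin{proof}[Proof of Lemma~\ref{lem.plarge}]
By Lemma~\ref{lem.onecell} it suffices to estimate $F\cdot n$ for a unit vector $n\perp e$. If $\Delta>0$, let $\beta=\sqrt{\Delta/h}$. If $\Delta=0$, let $\beta\in(0,1)$ be arbitrary. Set $P(t)=(1-\beta^2)te$. Then $\int_0^h(1-Y'\cdot P')\dd t\le2\beta^2h$, and hence
\[
\mathcal J(P)\le4T\beta^2h,\qquad|y-P(t)|\le\Delta+|Y(t)-P(t)|\le3\beta h .
\]
Let $r=\beta h/8$. Fix a smooth $\chi:\R\to[0,1]$ which is supported in $[h/8,7h/8]$, equals $1$ on $[3h/16,13h/16]$, and satisfies $|\chi''|\le C/h^2$. Divide $\R$ into cells of length $r$ by a uniformly shifted grid, and select the cell with midpoint $t_0$ with probability $\chi(t_0)$.

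In each selected cell, relabel the particles by Lemma~\ref{lem.sort} with $u=F\cdot n$, and put $f=P+\beta kn$, where $k$ is the corresponding tent. Elsewhere put $t'=t$ and $f=P$. Then $|f'|^2\le(1-\beta^2)^2+\beta^2\le1$, so~\eqref{master} applies. Since $|f(t')-y|\le C\beta h$ and $p\ge2$, estimate~\eqref{taylor} gives
\[
\int E(f(t')-y)\le C\beta^2hD .
\]
The last term of~\eqref{master} vanishes if $\Delta>0$, and is $o(\beta^2)$ as $\beta\to0$ if $\Delta=0$.

Every cell meeting $[h/4,3h/4]$ is selected. By~\eqref{tent}, the tents contribute at least
\[
c\beta r\int_{\{h/4\le t\le3h/4\}}|F\cdot n|\dd\gamma_K
\]
to the left-hand side of~\eqref{master}. The other contribution is $\int F\cdot(P(t')-P(t))$. For each particle with label $t$, the expectation of $t'-t$ over all the random choices is
\[
\delta(t)=\fint_{-r/2}^{r/2}v\,\chi(t+v)\dd v .
\]
This function vanishes at $0$ and $h$, and $|\delta'|\le Cr^2/h^2$. By~\eqref{parts}, the expectation of the other contribution has modulus at most $\int_0^h|V||\delta'|\dd t\le CT\beta^2h$. Take expectations in~\eqref{master}, divide by $\beta^2h$, and let $\beta\to0$ if $\Delta=0$.
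\end{proof}

For $p<2$ the remainder $E$ is not quadratic on particles with small $R$, and the previous competitor moves them too far. We will therefore straighten the piece only at a small scale, and relabel only the distant particles.

\begin{proof}[Proof of Lemma~\ref{lem.psmall}]
Suppose such a sequence exists. All limits below are taken along it. Dividing lengths and masses by $h$, and $\psi$ by $h^p$, we may assume $h=1$. By~\eqref{H} there are numbers $M\to\infty$ such that $\gamma_K(\{R<M\})\to0$. Call a particle \emph{far} if $R\ge M$ and \emph{near} otherwise. Put $\lambda_0=pM^{p-1}\ge1$, so that $|F|\ge\lambda_0$ for far particles and $|F|\le\lambda_0$ for near ones. We have $\omega_1\le1$ and $D\to0$. The assumption on $T$ gives
\[
\varepsilon:=T+\sqrt D=o(\lambda_0),\qquad\text{while}\qquad A:=\int|F|\dd\gamma_K\ge\lambda_0/2 .
\]
By Lemma~\ref{lem.onecell},
\begin{equation}\label{A1}
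\int|F\cdot e|\dd\gamma_K\le C\varepsilon,\qquad\Delta\le C\varepsilon/A\to0 .
\end{equation}
Let $\eta\in(0,\frac1{10})$ be a constant, to be fixed at the end. The constants $c,C$ below do not depend on it.

\smallskip
\emph{Step 1: choice of the scale.} For $I=[t_1,t_2]$ let $\Delta(I)=|I|-|Y(t_2)-Y(t_1)|$. This quantity is nonnegative and superadditive. For dyadic $r\le\frac12$ put
\[
S(r)=\sum_{i=0}^{1/r-2}\Delta([ir,(i+2)r]).
\]
Then $S(r)\le2\Delta$ and $S(r/2)\le3S(r)$. There are two cases.
\begin{itemize}
\item[(A)] $S(r)>r^2$ for some $r$. We take the largest such $r$.
\item[(B)] $S(r)\le r^2$ for all $r$. We take $r$ so small that $r^2\le\varepsilon/A$ and $\int E(-r^2b)\dd\gamma\le\varepsilon r^2$. This is possible by dominated convergence.
\end{itemize}
In both cases $r^2\le C\varepsilon/A\to0$ and $S(r)\le12r^2$.

Cut $[0,1]$ either at the even or at the odd multiples of $r$. This gives cells $J$ of length $r$ or $2r$, with $\sum_J\Delta(J)\le12r^2$. In case (A) we choose the parity so that $\sum_J\Delta(J)\ge r^2/2$. Let $P$ be the piecewise affine interpolation of $Y$ on these cells. Its velocity $v_J$ on $J$ satisfies $|v_J|=1-\Delta(J)/|J|\ge\frac12$ and $\int_J(1-Y'\cdot v_J)\dd t\le2\Delta(J)$. The side branches have total length $\int_0^1(1-|Y'|)\dd t\le12r^2$. Therefore
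\begin{equation}\label{A2}
\mathcal J(P)\le CTr^2,\qquad|y-P(t)|\le C\big(\sqrt{r\Delta(J)}+r^2\big)\quad\text{if }t\in J .
\end{equation}
The mean velocities $v,v'$ of $Y$ on the two halves of $I=[ir,(i+2)r]$ satisfy $|v-v'|^2\le4-|v+v'|^2\le4\Delta(I)/r$. By the Cauchy--Schwarz inequality, the total variation of $P'$ is at most $2\sqrt{S(r)}/r\le C$.

\smallskip
\emph{Step 2: choice of the force level.} Call a cell \emph{good} if $\Delta(J)\le100r^3$ and its near particles have mass at most $\eta r$. Eventually there are at least $1/(4r)$ good cells. In a good cell $|y-P(t)|\le Cr^2$. We write $\fint_J$ for the average over the far particles with label in $J$. For good cells,
\[
\lambda_0\le\fint_J|F|\le2A/r\le\lambda_0r^{-3}.
\]
Since $\sum_{i\ge0}(i+1)^{-2}<2$, there is an integer $0\le i\le3\log_2(1/r)$ with the following property. If $\lambda=2^i\lambda_0$ and $\mu=(i+1)^{-2}$, then at least $\mu/(8r)$ good cells satisfy $\lambda\le\fint_J|F|<2\lambda$. Note that
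\begin{equation}\label{A3}
r=o(\mu^2),\qquad\varepsilon=o(\mu^2\lambda),\qquad A\ge c\mu\lambda .
\end{equation}
Keeping every other one of these cells, we obtain pairwise nonadjacent cells $J_1<\dots<J_N$ with $N\ge\mu/(16r)$.

\smallskip
\emph{Step 3: tangential forces.} For a far particle in $J_j$ put $u=F\cdot v_{J_j}$, and let $\bar u_j=\fint_{J_j}u$. Let $\theta_j$ be the length of the convex hull of $J_j\cup J_{j+1}$ plus the variation of $P'$ inside it. Then $\sum_j\theta_j\le C$.

Take far particles $(x_1,y_1,t_1)$ in $J_j$ and $(x_2,y_2,t_2)$ in $J_{j+1}$. Applying Proposition~\ref{prop.tension}(i) to each and adding, we get from~\eqref{taylor}
\[
(F_2-F_1)\cdot(y_2-y_1)\ge-C|y_2-y_1|^2 .
\]
As $t_2-t_1\ge r$, the vector $(y_2-y_1)/(t_2-t_1)$ is within $C\theta_j$ of both $v_{J_j}$ and $v_{J_{j+1}}$. Since $|F_1|\ge1$, it follows that $u_1\le u_2+C(|F_1|+|F_2|)\theta_j$. Averaging over the neighboring cells, a far particle in $J_j$ with $1<j<N$ satisfies
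\[
\bar u_{j-1}-C(|F|+\lambda)\theta_{j-1}\le u\le\bar u_{j+1}+C(|F|+\lambda)\theta_j .
\]
Consequently
\[
\fint_{J_j}|u-\bar u_j|\le2\fint_{J_j}|u-\bar u_{j-1}|\le2(\bar u_{j+1}-\bar u_{j-1})+C\lambda(\theta_{j-1}+\theta_j).
\]
The sum over $j$ telescopes, and it is at most $C\lambda$ because $|\bar u_j|\le2\lambda$. Hence at least $N/2$ of the cells satisfy
\begin{equation}\label{A4}
\fint_J|u-\bar u|\le C\lambda r/\mu .
\end{equation}

By~\eqref{A1}, at most $C\varepsilon/(\lambda r)$ of the cells have $\fint_J|F\cdot e|>\lambda/4$. Since $\int_0^1|Y'-e|^2\dd t\le2\Delta$, at most $C\Delta/r\le C\varepsilon/(Ar)$ of them have $\big|v_J/|v_J|-e\big|>\frac18$. Both numbers are $o(N)$ by~\eqref{A3}. In each of the other cells, the component of $F$ along $v_J$ has mean modulus at most $\lambda/2$. So there is a unit vector $n_J\perp v_J$ with
\begin{equation}\label{A5}
\fint_J|F\cdot n_J|\ge\lambda/(2d).
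\end{equation}
We can therefore select $m=\lceil\eta^2\mu^2/r\rceil$ cells satisfying~\eqref{A4} and~\eqref{A5}. Define $\beta=\sqrt{r/(4m)}$. By~\eqref{A3}, $\beta\to0$, and eventually
\begin{equation}\label{A6}
r/\mu\le3\eta\beta,\qquad\eta\mu/2\le m\beta\le1 .
\end{equation}

\smallskip
\emph{Step 4: the competitor.} In each selected cell apply Lemma~\ref{lem.sort} to the far particles, the function $F\cdot n_J$, and the distribution of their own labels. This gives new labels $t'$ and a tent $k_J$, which we extend by zero outside $J$. All other particles keep their labels. Thus $t'$ is distributed according to Lebesgue measure. Put
\[
f_0=P+\beta\sum_{J\text{ selected}}k_Jn_J .
\]
The tents add a length of at most $2mr\beta^2=r^2/2$. So $f_0$ has length at most $1$ in case (A), and at most $1+r^2/2$ in case (B). Let $f_0\circ\vartheta$ be its constant-speed parametrization on $[0,1]$. Set $f=f_0\circ\vartheta$ in case (A) and $f=(1-r^2)f_0\circ\vartheta$ in case (B). Then $f$ is $1$-Lipschitz.

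Since $\int_0^1\big||f_0'|-1\big|\dd t\le Cr^2$, we have $\int_0^1|\vartheta'-1|\dd t\le Cr^2$, and hence $|\vartheta(t)-t|\le Cr^2$. The total variation of $f_0'$ is at most $C+4m\beta\le C$, so $\int_0^1|f_0'\circ\vartheta-f_0'|\dd t\le Cr^2$. It follows that $q=f-f_0$ satisfies
\[
\sup|q|\le\int_0^1|q'|\dd t\le Cr^2 .
\]

We apply~\eqref{master} with the reference curve $P+q$. Only the selected cells contribute to the left-hand side, and there the integrand is
\[
\beta k_J(t')\,F\cdot n_J+(t'-t)\,F\cdot v_J+F\cdot(q(t')-q(t)).
\]
Consider one such cell. The first term contributes at least $c\beta r^2\lambda$ on far particles, by~\eqref{tent} and~\eqref{A5}, and at least $-C\eta\beta r^2\lambda$ on near ones. The other two terms vanish on near particles. Since $t'-t$ has mean zero, \eqref{A4} bounds the integral of the second term in modulus by $C\lambda r^3/\mu$. The integral of the third is bounded in modulus by $C\lambda r^3$. By~\eqref{A6}, the left-hand side of~\eqref{master} is at least
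\[
(c-C\eta)\,m\beta r^2\lambda .
\]

On the right-hand side, $\mathcal J(P+q)\le\mathcal J(P)+T\int_0^1|q'|\dd t\le CTr^2$. The last term vanishes in case (A) and is at most $\varepsilon r^2$ in case (B). It remains to estimate $\int E(v)$ for $v=f(t')-y$.
\begin{itemize}
\item Outside the selected cells, \eqref{A2} gives $\int|v|^2\le Cr^4$. Since $E(v)\le C|v|\omega_1$ and $\omega_1^2\le\omega_1$, these particles contribute at most $Cr^2\sqrt D$.
\item Far particles in selected cells have $|v|\le Cr$ and $E(v)\le Cr^2\omega_1$. They contribute at most $Cr^2D$.
\item Near particles in selected cells have $E(v)\le C|v|\le C\beta r$. They contribute at most $C\eta\,m\beta r^2$.
\end{itemize}
Altogether $(c-C\eta)\,m\beta\lambda\le C\varepsilon$. Fix $\eta$ so that $c-C\eta\ge c/2$. Then~\eqref{A6} gives $\eta\mu\lambda\le C\varepsilon$, which contradicts~\eqref{A3}.
\end{proof}

\end{document}
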